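\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}

\title[Mean Values over Prime Polynomials]{An Elementary Proof of the Mean Value Theorems for $L$--functions over Prime Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38 (Primary), 11T24, 11G20 (Secondary)}
\keywords{quadratic Dirichlet $L$--functions, moments, prime polynomials, Stepanov's method}

\begin{abstract}
We give a short, self--contained proof of the theorems of Andrade and Keating on the first and second moments of $L(\tfrac12,\chi_P)$, where $P$ ranges over the monic irreducible polynomials of degree $2g+1$ over a fixed finite field of odd order. Their error terms are obtained in full. Earlier proofs rest on the Riemann Hypothesis for curves. The present one uses only linear algebra, unique factorization and basic properties of finite fields.
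\end{abstract}

\maketitle

\section{Introduction}

Moments of quadratic Dirichlet $L$--functions become harder to evaluate when the conductor is required to be prime. For that family Jutila \cite{J} found the first moment at the central point. The second moment was obtained by Baluyot and Pratt \cite{BP} under the Generalized Riemann Hypothesis, and unconditionally in a recent preprint of Li \cite{Li}.

Over $\fq[T]$ the corresponding problem is to evaluate
\begin{equation}\label{moments}
\sum_{\substack{P\ \mathrm{monic\ irreducible}\\ \deg(P)=2g+1}}L(\tfrac12,\chi_P)^k
\end{equation}
for fixed $q$ as $g\to\infty$. Andrade and Keating \cite{AK} solved it for $k=1,2$ and $q\equiv1\pmod 4$. Andrade, Bae and Jung \cite{ABJ} treated further families, and Bui and Florea \cite{BF} found the next term for $k=2$ by a longer argument.

All three papers quote a bound for character sums over prime polynomials \cite[(2.5)]{Ru}, which is deduced from the explicit formula and Weil's Riemann Hypothesis for curves. The proof in \cite{AK} also identifies $L(s,\chi_P)$ with the numerator of the zeta function of a curve, imports the functional equation of that zeta function, and appeals to the Prime Polynomial Theorem and a Tauberian theorem.

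Our aim is to prove the theorems of \cite{AK} with none of these inputs. We keep the outline of \cite{J,AK}, in which one halves the length of the Dirichlet series and then separates squares from non--squares. The difference is that we replace $P$ by one of its roots and work in the single field with $q^{2g+1}$ elements. Two short lemmas then take the place of the theory of curves.
\begin{itemize}
\item The functional equation (Lemma \ref{lem:fe}) comes from evaluating one double sum in two ways. Its sign is forced because a sum of an odd number of signs is not zero.
\item The cancellation for non--squares (Lemma \ref{lem:sum}) comes from counting the roots of one polynomial. This is the method of Stepanov \cite{St}, with Bombieri's device \cite{Bo} of factoring the Frobenius map, here as $q^{2g+1}=q^g\cdot q^{g+1}$. In our setting it needs neither the Riemann--Roch theorem, used in \cite{Bo}, nor the Hasse derivatives used in \cite[Chapter 11]{IK}.
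\end{itemize}
The second lemma is weaker than Weil's bound by a factor of order $\sqrt q$. For fixed $q$ this costs nothing, so the zeros of $L$--functions play no part in the proof.

\section{Statement of Results}

We first fix notation and express $\chi_P$ through a root of $P$. Throughout, $q$ is an odd prime power, $g\ge1$ and $N=2g+1$. Implied constants may depend on $q$, and on $\varepsilon$ where it appears, but on nothing else.

\subsection{Basic Facts about $\fq[T]$ and $\mathbb{F}_{q^N}$}

Let $A=\fq[T]$, let $\M_n$ be the set of its $q^n$ monic polynomials of degree $n$, and put $|f|=q^{\deg(f)}$. Thus
\[
\zeta_A(s)=\sum_{f\ \mathrm{monic}}|f|^{-s}=\frac1{1-q^{1-s}}.
\]
A \emph{prime} is a monic irreducible polynomial, and $\PP$ is the set of primes of degree $N$. As in \cite{AK}, we write $|P|=q^N$ and $\log_q|P|=N$ even outside a sum over $P\in\PP$.

Let $K=\mathbb{F}_{q^N}$ and let $\chi:K\to\{0,\pm1\}$ be its quadratic character, so that $\chi(x)=x^{(q^N-1)/2}$ when read in $K$. Since $N$ is odd, a non--square of $\fq$ remains a non--square in $K$. Hence
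\begin{equation}\label{orth}
\sum_{x\in K}\chi(x)=\sum_{c\in\fq}\chi(c)=0.
\end{equation}

\subsection{The Character $\chi_P$ and its $L$--function}

Let $P\in\PP$ and let $\theta\in K$ be a root of $P$. The character $\chi_P(f)=\left(\frac Pf\right)$ is completely multiplicative in the monic polynomial $f$. At a prime of degree $d$ with root $\beta$, its value in $\{0,\pm1\}$ is by definition
\[
P(\beta)^{(q^d-1)/2}=\prod_{i=0}^{d-1}P(\beta^{q^i})^{(q-1)/2}.
\]
So for $f\in\M_n$, with roots counted by multiplicity, we have in $\overline{\mathbb{F}}_q$
\[
\chi_P(f)=\prod_{f(\beta)=0}\ \prod_{i=0}^{N-1}(\beta-\theta^{q^i})^{(q-1)/2}
=\big((-1)^nf(\theta)\big)^{(q^N-1)/2}.
\]
This is the reciprocity law, in the form
\begin{equation}\label{root}
\chi_P(f)=\chi(-1)^n\chi(f(\theta)).
\end{equation}
The $L$--function is $L(s,\chi_P)=\sum_{f\ \mathrm{monic}}\chi_P(f)|f|^{-s}$. For $n\ge N$ the map $f\mapsto f(\theta)$ from $\M_n$ to $K$ takes every value equally often. By \eqref{orth} and \eqref{root}, $L(s,\chi_P)$ is therefore a polynomial in $q^{-s}$ of degree at most $2g$.

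\subsection{The main results}

The following are the two main theorems of \cite{AK}.

\begin{thm}\label{thm1}
For fixed odd $q$,
\[
\sum_{P\in\PP}(\log_q|P|)L(\tfrac12,\chi_P)=\frac{|P|}2(\log_q|P|+1)+O\big(|P|^{3/4}\log_q|P|\big).
\]
In particular the error is $O(|P|^{3/4+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

\begin{thm}\label{thm2}
For fixed odd $q$,
\[
\sum_{P\in\PP}L(\tfrac12,\chi_P)^2=\frac{1}{24\,\zeta_A(2)}|P|(\log_q|P|)^2+O\big(|P|\log_q|P|\big).
\]
\end{thm}

The hypothesis $q\equiv1\pmod4$ of \cite{AK} is not needed, as was already known from \cite{ABJ,BF}. We do not recover the secondary term of \cite{BF}.

In \cite{AK} the two moments are combined to show that $\gg|P|/(\log_q|P|)^2$ of the central values are non--zero. Ellenberg, Li and Shusterman \cite{ELS} later proved that all of them are, by studying the $2$--torsion of a Jacobian. Formula \eqref{afe1} below gives this directly.

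\begin{cor}
$L(\tfrac12,\chi_P)\ne0$ for every $P\in\PP$.
\end{cor}

\begin{proof}
By \eqref{afe1}, $q^{g/2}L(\tfrac12,\chi_P)=\sum_{f\in\M_g}\chi_P(f)+2\omega$ with $\omega\in\mathbb{Z}[\sqrt q]$. The sum consists of $q^g$ signs and so is odd. Half an odd integer is not an algebraic integer, so the right side is not zero.
\end{proof}

\section{The First Moment}

\subsection{The Functional Equation}

Fix $P\in\PP$ and put
\[
b_n=q^{-n/2}\sum_{f\in\M_n}\chi_P(f),\qquad\text{so that}\qquad L(\tfrac12,\chi_P)=\sum_{n=0}^{2g}b_n.
\]

\begin{lem}\label{lem:fe}
We have $b_n=b_{2g-n}$ for $0\le n\le 2g$.
\end{lem}

\begin{proof}
Let $\theta$ be a root of $P$ and put $S_n=\sum_{f\in\M_n}\chi(f(\theta))$. For $x\in K$ let $\lambda(x)\in\fq$ be the coefficient of $\theta^{2g}$ when $x$ is written in the basis $1,\theta,\dots,\theta^{2g}$. Consider
\[
W=\sum_{f\in\M_n}\ \sum_{x\in K^\times}\chi(x)\,\chi\big(\lambda(xf(\theta))\big).
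\]
Since $f(\theta)\neq0$, we may substitute $x=y/f(\theta)$. This gives $W=CS_n$, where $C=\sum_y\chi(y)\chi(\lambda(y))$ does not depend on $n$.

On the other hand, each $x\in K^\times$ is uniquely $c\,h(\theta)$ with $c\in\fq^\times$, $h\in\M_m$ and $m\le2g$. As $\chi(c)^2=1$,
\[
W=(q-1)\sum_{m=0}^{2g}\sum_{h\in\M_m}\chi(h(\theta))\sum_{f\in\M_n}\chi\big(\lambda(h(\theta)f(\theta))\big).
\]
The value $\lambda(h(\theta)f(\theta))$ is $0$ if $m+n<2g$ and $1$ if $m+n=2g$. If $m+n>2g$, then for each $c\in\fq$ the shift $f\mapsto f+cT^{2g-m}$ permutes $\M_n$ and adds $c$ to this value, so the inner sum vanishes by \eqref{orth}. Therefore
\[
CS_n=(q-1)q^nS_{2g-n}.
\]
Now $S_g\ne0$, because it is a sum of $q^g$ signs. Taking $n=g$ gives $C=(q-1)q^g$, and so $S_{2g-n}=q^{g-n}S_n$. Since $b_n=\chi(-1)^nq^{-n/2}S_n$ by \eqref{root}, the lemma follows.
\end{proof}

A dash on a sum will mean that its last term is halved. Lemma \ref{lem:fe} gives
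\begin{equation}\label{afe1}
L(\tfrac12,\chi_P)=2\sump_{0\le n\le g}q^{-n/2}\sum_{f\in\M_n}\chi_P(f).
\end{equation}

\subsection{Squares and non--squares}

To average \eqref{afe1} we need one estimate, which will serve for the second moment as well.

\begin{lem}\label{lem:sum}
If $f\in\M_n$ is not a square, then
\[
\Big|\sum_{x\in K}\chi(f(x))\Big|\le3(n+1)q^{g+1}.
\]
\end{lem}

\begin{proof}
Put $r=q^g$ and $R=q^{g+1}$, so that $K$ has $rR$ elements. We may assume $r\ge2(n+1)$, since otherwise the trivial bound suffices. Let
\[
a=\Big\lfloor\frac{r-n-1}2\Big\rfloor,\qquad b=\Big\lfloor\frac{rR}{2(r-n-1)}\Big\rfloor.
\]
Then $2a+n\le r-1$ and $(2a+1)(b+1)>rR/2$. Fix a sign $\sigma=\pm1$.

There are $U,V\in\fq[X,Y]$, not both zero, of degree at most $a$ in $X$ and at most $b$ in $Y$, such that
\begin{equation}\label{aux}
U(T^R,T)+\sigma V(T^R,T)f(T)^{(R+1)/2}=0.
\end{equation}
Indeed, the left side has degree at most $(2a+n)R/2+n/2+b<rR/2+b$. So \eqref{aux} is a system of fewer than $rR/2+b+1$ homogeneous linear equations in $(2a+2)(b+1)>rR/2+b+1$ unknowns. Set
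\[
G(T)=U(T,T^r)+V(T,T^r)f(T)^{(r+1)/2}.
\]

\emph{$G$ vanishes at every $x\in K$ with $\chi(f(x))\in\{0,\sigma\}$.} The $R$th power map is additive and fixes $\fq$, and $x^{rR}=x$. Hence
\[
G(x)^R=U(x^R,x)+V(x^R,x)f(x)^{(R+1)/2}f(x)^{(rR-1)/2}.
\]
Either $f(x)=0$ or $f(x)^{(rR-1)/2}=\sigma$, and in both cases this is zero by \eqref{aux}.

\emph{$G$ is not the zero polynomial.} Let $H=U^2-V^2f(X)f(Y)$. Some prime factor of $f(X)$ divides $f(X)f(Y)$ to an odd power, so $H\ne0$ by unique factorization. The degree of $H$ in $X$ is at most $2a+n<r$, so its monomials $X^iY^j$ give distinct powers $T^{i+rj}$, and $H(T,T^r)\ne0$. But $f(T^r)=f(T)^r$, so $H(T,T^r)$ is a difference of two squares with $G$ as a factor.

Thus $\sigma\chi(f(x))=-1$ for all but at most $\deg(G)$ elements $x\in K$, and
\[
\sigma\sum_{x\in K}\chi(f(x))\le2\deg(G)-rR\le(2a+n)+nr+(2br-rR).
\]
Here $2a+n<r$, and $2br-rR\le(n+1)rR/(r-n-1)\le2(n+1)R$. So the right side is at most $3(n+1)R$, for either sign $\sigma$.
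\end{proof}

\begin{prop}\label{prop:avg}
Let $f\in\M_n$ with $n\le2g$. Put $\delta(f)=1$ if $f$ is a square and $\delta(f)=0$ otherwise. Then
\[
\Big|\sum_{P\in\PP}\chi_P(f)-\delta(f)\frac{q^N}N\Big|\le4q^{g+1}.
\]
\end{prop}

\begin{proof}
Each $P\in\PP$ has $N$ roots in $K$, and these roots together form the set $\Theta$ of elements lying in no proper subfield containing $\fq$. Such subfields have degree at most $g$, so $\Theta$ omits at most $q+\dots+q^g<q^{g+1}$ elements of $K$. By \eqref{root},
\[
N\sum_{P\in\PP}\chi_P(f)=\chi(-1)^n\sum_{\theta\in\Theta}\chi(f(\theta)).
\]
If $f$ is a square, the right side equals $\#\Theta$, since $n<N$ forces $f(\theta)\ne0$. Otherwise it is at most $(3N+1)q^{g+1}$ in absolute value, by Lemma \ref{lem:sum}.
\end{proof}

\subsection{Proof of the First Moment Formula}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set $\M_n$ contains $q^{n/2}$ squares if $n$ is even, and none if $n$ is odd. Summing \eqref{afe1} over $P$ by Proposition \ref{prop:avg}, we get
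\[
\sum_{P\in\PP}L(\tfrac12,\chi_P)
=\frac{q^N}N\sump_{0\le n\le g}\big(1+(-1)^n\big)+O\Big(q^g\sum_{n\le g}q^{n/2}\Big).
\]
The dashed sum equals $g+1=(N+1)/2$ for both parities of $g$, and the error is $O(q^{3g/2})=O(|P|^{3/4})$. It remains to multiply by $N$.
\end{proof}

\section{The Second Moment}

\subsection{The Main Term}

Let $d(f)$ be the number of ordered pairs of monic polynomials with product $f$. Counting pairs by their degrees gives
\begin{equation}\label{div}
\sum_{f\in\M_n}d(f)=(n+1)q^n.
\end{equation}
The sum over squares can also be found exactly.

\begin{lem}\label{lem:div}
For $m\ge0$,
\[
q^{-m}\sum_{l\in\M_m}d(l^2)=\binom{m+2}2-\frac1q\binom m2=\frac{m^2}{2\zeta_A(2)}+O(m+1).
\]
\end{lem}

\begin{proof}
Counted by degree, the monic polynomials have generating series $Z(u)=1/(1-qu)$. Each is uniquely $eh^2$ with $e,h$ monic and $e$ square--free, so the square--free ones have series $Z(u)/Z(u^2)$. A pair whose product is a square $l^2$ is uniquely $(eh_1^2,eh_2^2)$ with $e$ square--free, and then $l=eh_1h_2$. Hence
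\[
\sum_{l\ \mathrm{monic}}d(l^2)u^{\deg(l)}=\frac{Z(u)^3}{Z(u^2)}=\frac{1-qu^2}{(1-qu)^3},
\]
and we compare coefficients of $u^m$.
\end{proof}

\subsection{Proof of the Second Moment Formula}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:fe} the polynomial $\sum_{n=0}^{2g}b_nz^n$ is palindromic. So is its square, whose $n$th coefficient is $q^{-n/2}\sum_{f\in\M_n}d(f)\chi_P(f)$. Putting $z=1$ gives
\[
L(\tfrac12,\chi_P)^2=2\sump_{0\le n\le2g}q^{-n/2}\sum_{f\in\M_n}d(f)\chi_P(f).
\]
We sum over $P$ by Proposition \ref{prop:avg}, and bound the error by \eqref{div}:
\[
\sum_{P\in\PP}L(\tfrac12,\chi_P)^2
=\frac{2q^N}N\sump_{0\le m\le g}q^{-m}\sum_{l\in\M_m}d(l^2)+O\Big(q^g\sum_{n\le2g}(n+1)q^{n/2}\Big).
\]
The error is $O(Nq^N)$. By Lemma \ref{lem:div} the main term is
\[
\frac{q^N}N\Big(\frac{g^3}{3\zeta_A(2)}+O(g^2)\Big)=\frac{q^NN^2}{24\,\zeta_A(2)}+O(Nq^N),
\]
as required.
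\end{proof}

\section{Acknowledgments}

Besides the debts recorded in the introduction, the following ideas are borrowed. The derivation of \eqref{root} is the classical proof of reciprocity; see \cite[Chapter 3]{Ro}. The functional equation goes back to Artin \cite{A}, and our proof of it is a variant of the usual Gauss sum argument, with $\chi\circ\lambda$ in place of an additive character. Tao \cite{T} presents Bombieri's argument in terms of a function of two points restricted to two graphs of Frobenius, and Lemma \ref{lem:sum} is an explicit instance of that construction. The series $Z(u)^3/Z(u^2)$ is classical and is also used in \cite{AK,BF}.

\end{document}
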